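\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Def}{Definition}
\newtheorem{Thm}{Theorem}
\newtheorem{Ass}{Assumption}
\newtheorem{Lem}{Lemma}
\newtheorem{Rem}{Remark}
\newtheorem{Cor}{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\vp}{\varphi}
\newcommand{\lr}[2]{\langle #1,#2\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\supp}{\operatorname{supp}}

\title{Optimal stability and instability criteria for degenerate bound states of Hamiltonian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study bound states in the framework of Grillakis, Shatah and Strauss at a frequency where the action satisfies $d''(\om)=0$.
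For energies with Lipschitz Hessian, we determine exactly which functions $d$ force stability and which force instability.
Every other $d$ of class $C^3$ occurs, up to an affine function, both for a stable and for an unstable bound state.
For energies which are only $C^2$, the stability criterion is unchanged, but no degenerate $d$ forces instability.
The criteria apply to Klein--Gordon and Schr\"odinger equations with arbitrarily low powers.
We also give a Schr\"odinger equation with a stable standing wave near which $d$ is not convex.
\end{abstract}

\section{Introduction}

We are concerned with a Hamiltonian system
\begin{equation}\label{eq:intro}
\frac{du}{dt}=JE'(u)
\end{equation}
with a one-parameter symmetry group $T(s)$, the associated charge $Q$, and a family of bound states $T(\om t)\phi_\om$ of Morse index one. Put
\[
d(\om)=E(\phi_\om)-\om Q(\phi_\om),\qquad
\eta(\la)=d(\om+\la)-d(\om)-\la d'(\om).
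\]
By the theory of Grillakis, Shatah and Strauss \cite{GSS}, $d''(\om)>0$ gives stability and $d''(\om)<0$ gives instability.
Theorem 2 of \cite{GSS} asserts more generally that stability is equivalent to strict convexity of $d$ near $\om$.
Comech and Pelinovsky \cite{CP} noticed that the argument does not cover the degenerate case $d''(\om)=0$.

Three abstract results are closest to ours.
In \cite{CP}, instability is obtained when $d''\le0$ on one side of $\om$, under smoothness conditions on the nonlinearity.
Ohta \cite{Oh} treats $d'''(\om)\ne0$ for equations of Schr\"odinger type.
Maeda \cite{Ma} assumes that $\eta(\la)$ and $\la\eta'(\la)$ are comparable.
His conclusions are stability if $d$ is strictly convex, and instability if $\eta<0$ on one side of $0$ and $\lr{\phi_\om}{J^{-1}\partial_\om^2\phi_\om}$ vanishes along the branch.
Later work has settled the critical frequency for particular equations, often with nonlinearities too rough for these theorems; see \cite{Fu,Wu,LOWX,JW}.

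The purpose of this paper is to find out exactly what $d$ says about stability. The answer involves two conditions.
\begin{enumerate}
\item[(S)] For every $\ep>0$, $\eta$ takes a positive value in $(0,\ep)$ and a positive value in $(-\ep,0)$.
\item[(U)] On at least one side of $0$, we have $\eta\le0$ near $0$ and
\[
\int_0^\la\sqrt{-\eta(s)}\,ds=o\bigl(\sqrt{-\eta(\la)}\bigr)
\quad\text{as $\la\to0$ from that side.}
\]
\end{enumerate}
Here $f=o(g)$ means that for each $\ep>0$ we have $|f|\le\ep g$ near $0$, so both sides may vanish.
Strict convexity implies (S).
Condition (U) holds whenever $\la\eta'(\la)\le0$ on one side of $0$.
Thus it includes the conditions imposed on $d$ in the instability theorems of \cite{CP,Oh,Ma}, and it also allows $\eta'$ to change sign infinitely often.

We prove that (S) implies stability and that (U) implies instability. No comparability or orthogonality hypothesis is needed.
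We then prove that neither condition can be weakened.
For $d''(\om)=0$ the outcome is as follows.
\begin{center}
\begin{tabular}{l|ccc}
 & (S) & (U) & neither\\ \hline
$E''$ locally Lipschitz & stable & unstable & both occur\\
$E\in C^2$ & stable & both occur & both occur
\end{tabular}
\end{center}
``Both occur'' holds for each individual $\eta\in C^3$ in the column.
The second row shows that some regularity beyond $C^2$ is indispensable for instability, even when $\eta=-\la^3$.
In particular, the instability theorem in the arXiv version of \cite{Ma} needs an additional hypothesis (Remark \ref{rem:C2}).
The one we use is a Lipschitz bound on $E''$ in only four directions, and we verify it for all energy-subcritical powers $p>1$.

The guiding picture is a particle with position $\la$ in the potential $\eta$, coupled to a field.
Condition (S) provides barriers on both sides, as in the Painlev\'e--Wintner example of a stable equilibrium which is not a minimum \cite{Wi}.
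For instability we use the Jordan chain of length four and the associated spectral subspace, which we take from \cite{CP}.
The new point is an energy estimate which bounds the field by $\int_0^\la\sqrt{-\eta}$.
Under (U) the field therefore never absorbs enough energy to stop the particle.
For optimality we construct couplings which do absorb enough, and never return it.
Friction through radiation is a classical idea, see for instance \cite{BD}.

Section \ref{sec:nr} contains the assumptions and the statements.
Section \ref{sec:p} prepares the modulation and the spectral projections.
The two criteria are proved in Section \ref{sec:pt}, and their optimality in Section \ref{sec:opt}.
Section \ref{sec:e} is devoted to Klein--Gordon and Schr\"odinger equations.

\section{Notation and main results}\label{sec:nr}

Let $X$ be a real Hilbert space with norm $\|\cdot\|$, and let $\lr{\cdot}{\cdot}$ be the pairing of $X^*$ with $X$.
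Let $R:X\to X^*$ be bounded, injective and skew-symmetric, and put $\sigma(u,v)=\lr{Ru}{v}$.
Let $T(s)$ be a strongly continuous unitary group on $X$ which preserves $\sigma$.
We suppose that $RT'(0)$ extends to a bounded symmetric operator $B:X\to X^*$.
Then $Q(u)=\frac12\lr{Bu}{u}$ is invariant under $T(s)$.
Given a $T$-invariant $E\in C^2(X,\R)$, we consider
\begin{equation}\label{eq:ham}
\frac{d}{dt}Ru(t)=E'(u(t)).
\end{equation}
This is \eqref{eq:intro} with $R=J^{-1}$, and it contains the setting of \cite{Ma}.
A solution on an interval $\mathcal I$ is a function $u\in C(\mathcal I,X)$ with $Ru\in C^1(\mathcal I,X^*)$ which satisfies \eqref{eq:ham} and conserves $E$ and $Q$.
We set $S_\om=E-\om Q$ and fix a frequency $\om$.

\begin{Ass}[Existence of solutions]\label{a1}
For each $\mu>0$ there is $t_\mu>0$ such that every $u_0$ with $\|u_0\|\le\mu$ is the initial value of a solution on $[0,t_\mu)$.
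\end{Ass}

\begin{Ass}[Existence of bound states]\label{a2}
There is a $C^1$ curve $\la\mapsto\vp_\la=\phi_{\om+\la}\in X$, defined near $0$, with $S'_{\om+\la}(\vp_\la)=0$, $\vp_\la\in D(T'(0))$ and $T'(0)\vp_0\neq0$.
\end{Ass}

We write $L_\la=S''_{\om+\la}(\vp_\la):X\to X^*$.

\begin{Ass}[Spectral condition]\label{a3}
The self-adjoint operator on $X$ which represents $L_0$ has kernel $\spn\{T'(0)\vp_0\}$ and one simple negative eigenvalue. The rest of its spectrum is positive and bounded away from zero.
\end{Ass}

\begin{Def}
The bound state $T(\om t)\phi_\om$ is stable if, for every $\ep>0$, all solutions starting close enough to $\phi_\om$ extend to $[0,\infty)$ and stay within distance $\ep$ of $\mathcal O=\{T(s)\phi_\om\mid s\in\R\}$. It is unstable if it is not stable.
\end{Def}

\begin{Thm}\label{thm:s}
Suppose that Assumptions \ref{a1}--\ref{a3} hold and $d''(\om)=0$. If $\mathrm{(S)}$ holds, then $T(\om t)\phi_\om$ is stable.
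\end{Thm}

\begin{Rem}
The proof uses $R$ only to know that $Q$ is invariant and $B\phi_\om\ne0$. So it also applies when $J$ is not invertible, as for $J=\partial_x$.
\end{Rem}

When $d''(\om)=0$, the generalized kernel of $JL_0$ has dimension four. It continues to a four-dimensional invariant subspace $N_\la$ of $JL_\la$, defined in Lemma \ref{lem:P}.

\begin{Ass}[Regularity along $N_\la$]\label{a4}
There is $C>0$ such that, for small $|\la|$ and $\|w\|$,
\[
\|(E''(\vp_\la+w)-E''(\vp_\la))f\|_{X^*}\le C\|w\|\,\|f\|,\qquad f\in N_\la .
\]
\end{Ass}

This holds if $E''$ is Lipschitz near $\phi_\om$, and in particular if $E\in C^3$.

\begin{Thm}\label{thm:u}
Suppose that Assumptions \ref{a1}--\ref{a4} hold and $d''(\om)=0$. If $\mathrm{(U)}$ holds, then $T(\om t)\phi_\om$ is unstable.
\end{Thm}

By a \emph{realization} of a function $\eta$ we mean a system satisfying Assumptions \ref{a1}--\ref{a3} for which $d(\om+\la)-d(\om)-\la d'(\om)=\eta(\la)$ near $0$.

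\begin{Thm}\label{thm:o}
Let $\eta\in C^3(\R)$ and $\eta(0)=\eta'(0)=\eta''(0)=0$.
\begin{enumerate}
\item[$\mathrm{(i)}$] If $\mathrm{(S)}$ fails, then $\eta$ has a realization with $E\in C^3$ in which $T(\om t)\phi_\om$ is unstable.
\item[$\mathrm{(ii)}$] If $\mathrm{(U)}$ fails, then $\eta$ has a realization with $E''$ locally Lipschitz in which $T(\om t)\phi_\om$ is stable.
\item[$\mathrm{(iii)}$] In all cases, $\eta$ has a realization with $E\in C^2$ in which $T(\om t)\phi_\om$ is stable.
\end{enumerate}
\end{Thm}

\begin{Rem}\label{rem:C2}
For $\eta=-\la^3$, the system in $\mathrm{(iii)}$ satisfies all hypotheses of Theorem 3 in the arXiv version of \cite{Ma}, with $X=Y=H$, and yet its bound state is stable.
The Taylor expansion in Lemma 10 there needs a quadratic remainder for $E'$, which $E\in C^2$ does not supply.
This remark concerns the arXiv version only; according to \cite{Wu}, the published theorem requires more regularity.
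\end{Rem}

\begin{Rem}
Let $\eta(\la)=-e^{-2/|\la|}(\sin^2(1/\la)+|\la|^k)$ with $k>0$.
The integral in $\mathrm{(U)}$ has size $\la^2e^{-1/|\la|}$, so $\mathrm{(U)}$ holds exactly for $k<4$.
Thus even a strict maximum of $\eta$ need not force instability.
\end{Rem}

\begin{Cor}\label{cor}
Suppose that Assumptions \ref{a1}--\ref{a4} hold, that $d''(\om)=0$, and that $\eta'$ does not change sign in $(0,\ep)$ or in $(-\ep,0)$ for some $\ep>0$.
Then $T(\om t)\phi_\om$ is stable if and only if $\eta$ has a strict local minimum at $0$.
In particular, if $d$ is real analytic, stability is equivalent to strict convexity of $d$ near $\om$.
\end{Cor}

Indeed, on each side either $\la\eta'\le0$ near $0$, which gives (U), or $\eta>0$ near $0$.

\section{Preliminaries}\label{sec:p}

In this section and the next, Assumptions \ref{a1}--\ref{a3} hold and $d''(\om)=0$.
Put $e_0(\la)=T'(0)\vp_\la$ and $e_1(\la)=\partial_\la\vp_\la$, and abbreviate $e_j=e_j(0)$.
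Differentiating $S'_{\om+\la}(T(s)\vp_\la)=0$ and the definition of $d$ gives
\begin{equation}\label{eq:basic}
L_\la e_0(\la)=0,\quad L_\la e_1(\la)=B\vp_\la=Re_0(\la),\quad \eta'(\la)=Q(\vp_0)-Q(\vp_\la).
\end{equation}
Hence $\eta\in C^2$ and $\lr{L_0e_1}{e_1}=\sigma(e_0,e_1)=0$. Since $L_0e_1\neq0$, the vectors $e_0,e_1$ are independent.

We shall use Glaeser's inequality \cite{Gl} in the following form. If $\eta\le0$ on $[0,2\la]$, then
\begin{equation}\label{eq:gl}
\eta'(\la)^2\le 2M|\eta(\la)|,\qquad M=\sup_{[0,2\la]}|\eta''|.
\end{equation}
Indeed, if $M>0$, then $s=\eta'(\la)/M$ satisfies $|s|\le\la$, and $0\ge\eta(\la+s)\ge\eta(\la)+\eta'(\la)^2/(2M)$.

The first two lemmas are variants of standard ones, cf.\ \cite{GSS,Oh,Ma}.

\begin{Lem}\label{lem:pos}
There are $c,C>0$ such that, for all $w\in X$,
\[
\lr{L_0w}{w}\ge c\dist(w,\spn\{e_0,e_1\})^2-C\lr{B\vp_0}{w}^2 .
\]
\end{Lem}

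\begin{proof}
Let $X_+$ be the positive spectral subspace in Assumption \ref{a3}.
Since $\lr{L_0e_1}{e_1}=0$ and $L_0e_1\ne0$, we have $e_1\notin X_+\oplus\R e_0$.
So each $w$ has the form $w_++s_0e_0+s_1e_1$ with $w_+\in X_+$.
If $\lr{B\vp_0}{w}=\lr{L_0e_1}{w}=0$, then $\lr{L_0w}{w}=\lr{L_0w_+}{w_+}\ge c\|w_+\|^2$.
For general $w$, subtract $\lr{B\vp_0}{w}$ times a fixed vector and use Young's inequality.
\end{proof}

Let $D_*\subset X^*$ be the domain of the adjoint $T'(0)^*$, with the graph norm.
Two Lipschitz curves $\la\mapsto\ell_0^\la,\ell_1^\la\in D_*$ are called an \emph{admissible pair} if $\ell_i^0(e_j)=\de_{ij}$ for $i,j=0,1$.
Constant admissible pairs exist, because $D_*$ is dense in $X^*$.

\begin{Lem}\label{lem:mod}
Fix an admissible pair. A solution starting near $\vp_0$ can be written as
\begin{equation}\label{eq:mod}
u(t)=T(\theta(t))(\vp_{\la(t)}+w(t)),\qquad \ell_0^{\la(t)}(w(t))=\ell_1^{\la(t)}(w(t))=0,
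\end{equation}
with continuous $\theta,\la,w$, for as long as $|\la|+\|w\|$ stays below a fixed small constant. Moreover
\[
|\la(0)|+\|w(0)\|\to0\ \text{ as }u(0)\to\vp_0,\qquad |\la(t)|\le C\dist(u(t),\mathcal O).
\]
If $\ell_j^\la=\sigma(\cdot,k_j(\la))$ with $k_j(\la)$ bounded in $X$, then $\theta$ and $\la$ are locally Lipschitz in $t$.
\end{Lem}

\begin{proof}
Let $\Phi(u,\theta,\la)=(\ell_j^\la(T(-\theta)u-\vp_\la))_{j=0,1}$.
Near $(\vp_0,0,0)$, the map $(\theta,\la)\mapsto(\theta,\la)+\Phi(u,\theta,\la)$ has a small Lipschitz constant.
By the contraction principle, $\Phi=0$ has a unique small solution $(\Theta(u),\La(u))$, which is Lipschitz in $u$.
Applying this to $T(-\theta(t_0))u(t)$ for $t$ near $t_0$ continues \eqref{eq:mod} beyond any time $t_0$ at which $|\la|+\|w\|$ is small.
If $\ell_j^\la=\sigma(\cdot,k_j(\la))$, then $\Phi$ is Lipschitz in $t$ because $Ru\in C^1(\mathcal I,X^*)$, and so is the fixed point.

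Let $\psi\in\mathcal O$ be close to $\vp_0$. Choose a small $s$ such that $v=T(-s)\psi-\vp_0$ lies in $\ker\ell_0^0$.
Then $0=S_\om'(\vp_0+v)=L_0v+o(\|v\|)$. As $L_0$ is bounded below on $\ker\ell_0^0$, we get $v=0$ and hence $\La(\psi)=0$.
Therefore $|\la|=|\La(\vp_\la+w)-\La(\psi)|\le C\|\vp_\la+w-\psi\|$, which gives the bound on $\la(t)$.
\end{proof}

\begin{Lem}\label{lem:en}
In \eqref{eq:mod}, put $h=S_\om(u)-d(\om)$ and $\de=Q(u)-Q(\vp_0)$. For small $|\la|+\|w\|$,
\begin{gather}
\lr{B\vp_\la}{w}=\de+\eta'(\la)-Q(w),\label{eq:Q}\\
c\|w\|^2-C_1(\de+\eta'(\la))^2\le h-\de\la-\eta(\la)\le C\|w\|^2.\label{eq:en}
\end{gather}
\end{Lem}

\begin{proof}
Expanding $Q(\vp_\la+w)$ and using \eqref{eq:basic} gives \eqref{eq:Q}. Since $d'(\om)=-Q(\vp_0)$,
\[
h-\de\la-\eta(\la)=S_{\om+\la}(\vp_\la+w)-S_{\om+\la}(\vp_\la)=\tfrac12\lr{L_0w}{w}+o(1)\|w\|^2 .
\]
We have $\ell_j^0(w)=O(|\la|\|w\|)$, so $\|w\|\le C\dist(w,\spn\{e_0,e_1\})$.
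Also $\lr{B\vp_0}{w}=\de+\eta'(\la)+o(1)\|w\|$. Now apply Lemma \ref{lem:pos}.
\end{proof}

We next construct $N_\la$.

\begin{Lem}\label{lem:P}
There are $e_2,e_3\in X$, which may be successively changed by multiples of $e_0$, such that $L_0e_j=Re_{j-1}$ for $j=1,2,3$. They satisfy
\begin{equation}\label{eq:m}
\sigma(e_0,e_2)=0,\qquad m:=\lr{L_0e_2}{e_2}=-\sigma(e_0,e_3)>0.
\end{equation}
For small $\la$ there are a projection $P_\la$ of rank four and a bounded operator $A_\la=P_\la A_\la P_\la$ on $X$, both norm continuous in $\la$, with the following properties, where $N_\la=P_\la X$.
\begin{enumerate}
\item[$\mathrm{(i)}$] $L_\la P_\la=RA_\la$, $\sigma(P_\la u,v)=\sigma(u,P_\la v)$ and $\sigma(A_\la u,v)=-\sigma(u,A_\la v)$.
\item[$\mathrm{(ii)}$] $N_0=\spn\{e_0,\dots,e_3\}$ and $A_0e_j=e_{j-1}$ for $j\ge1$. Further, $e_0(\la),e_1(\la)\in N_\la$, $A_\la e_0(\la)=0$ and $A_\la e_1(\la)=e_0(\la)$.
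\item[$\mathrm{(iii)}$] Uniformly in $\la$, $\sigma$ is nondegenerate on $N_\la$, and $\lr{L_\la z}{z}\ge c\|z\|^2$ on $\ker P_\la$.
\end{enumerate}
\end{Lem}

\begin{proof}
The range of $L_0$ is the annihilator of $e_0$. As $\sigma(e_1,e_0)=0$, we can solve for $e_2$.
Then $\sigma(e_0,e_2)=\lr{L_0e_1}{e_2}=\sigma(e_1,e_1)=0$, so we can solve for $e_3$.
Since $R$ is injective, $e_2\notin\spn\{e_0,e_1\}$, and Lemma \ref{lem:pos} gives $m=\sigma(e_1,e_2)>0$.
Also $\sigma(e_0,e_3)=\lr{L_0e_1}{e_3}=\sigma(e_2,e_1)=-m$.

The matrix $(\sigma(e_i,e_j))$ thus has determinant $m^4$.
Hence $X=N\oplus Z$, where $N=\spn\{e_0,\dots,e_3\}$ and $Z$ is its $\sigma$-orthogonal complement.
This splitting is also $L_0$-orthogonal, and $L_0$ is coercive on $Z$ by Lemma \ref{lem:pos}.
After complexification, the form of $\zeta R-L_0$ is invertible on $Z$ for small $|\zeta|$.
It is invertible on $N$ for $\zeta\ne0$, since $R^{-1}L_0$ is nilpotent there.
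On a small fixed circle around $0$ we can therefore define, for small $\la$,
\[
\Gamma_\la(\zeta)=(\zeta R-L_\la)^{-1},\quad
P_\la=\frac1{2\pi i}\oint\Gamma_\la(\zeta)R\,d\zeta,\quad
A_\la=\frac1{2\pi i}\oint\zeta\,\Gamma_\la(\zeta)R\,d\zeta .
\]
The operators $P_\la,A_\la$ are real and continuous in $\la$, and $P_0$ projects onto $N$ along $Z$.
As for ordinary Riesz projections, the identity
$\Gamma_\la(\zeta)-\Gamma_\la(\zeta')=(\zeta'-\zeta)\Gamma_\la(\zeta)R\Gamma_\la(\zeta')$
shows that $P_\la$ is a projection commuting with $\Gamma_\la R$, and that $A_\la=P_\la A_\la P_\la$.
Integrating $L_\la\Gamma_\la R=\zeta R\Gamma_\la R-R$ gives $L_\la P_\la=RA_\la$.
The transpose of $\Gamma_\la(\zeta)$ is $\Gamma_\la(-\zeta)$. So $P_\la^*=\frac1{2\pi i}\oint R\Gamma_\la\,d\zeta$, and
\begin{equation}\label{eq:tr}
P_\la^*R=RP_\la,\qquad P_\la\Gamma_\la=\Gamma_\la P_\la^* .
\end{equation}
Thus $\sigma(A_\la u,v)=\lr{L_\la P_\la u}{P_\la v}$ is symmetric, and (i) follows.
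By \eqref{eq:basic}, $\Gamma_\la Re_0(\la)=\zeta^{-1}e_0(\la)$ and $\Gamma_\la Re_1(\la)=\zeta^{-1}e_1(\la)+\zeta^{-2}e_0(\la)$, which gives (ii).
Finally, (iii) follows by continuity from $\la=0$.
\end{proof}

By (i), $N_\la$ and $\ker P_\la$ are orthogonal for both $\sigma$ and $L_\la$.
We also note that $e_0(\la)$ is continuous in $X$. This follows from (iii), since $e_0(\la)\in N_\la$ and $Re_0(\la)=B\vp_\la$ is continuous.

\begin{Lem}\label{lem:lip}
Under Assumption \ref{a4}, $P_\la$ and $A_\la$ are Lipschitz in $\la$.
\end{Lem}

\begin{proof}
Let $D=L_\mu-L_\la$. Assumption \ref{a4}, used at $\la$ and at $\mu$, shows that $DP_\la$ and $P_\mu^*D=(DP_\mu)^*$ are $O(|\mu-\la|)$.
We have $(\Gamma_\mu-\Gamma_\la)R=\Gamma_\mu D\Gamma_\la R$.
By \eqref{eq:tr} and the commutation of $P_\la$ with $\Gamma_\la R$, this operator is $O(|\mu-\la|)$ once it is multiplied by $P_\mu$ on the left or by $P_\la$ on the right.
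It remains to integrate and to use
\begin{align*}
P_\mu-P_\la&=P_\mu(P_\mu-P_\la)+(P_\mu-P_\la)P_\la,\\
A_\mu-A_\la&=P_\mu(A_\mu-A_\la)+(P_\mu-P_\la)A_\la.\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorems \ref{thm:s} and \ref{thm:u}}\label{sec:pt}

\begin{proof}[Proof of Theorem \ref{thm:s}]
Fix a constant admissible pair, and let $C_1$ be as in \eqref{eq:en}.
We claim that each interval $(0,\ep)$ contains a point where $\eta>C_1\eta'^2$.
Suppose that $\eta\le C_1\eta'^2$ on $(0,\ep)$.
By (S) there are arbitrarily small $x>0$ with $\eta(x)>0$ and $\eta'(x)>0$.
Since $\eta'$ cannot vanish while $\eta>0$, both stay positive on $[x,\ep)$, and there $(\sqrt\eta)'\ge1/(2\sqrt{C_1})$.
So $\eta(2x)\ge x^2/(4C_1)$, contrary to $\eta(\la)=o(\la^2)$.
This proves the claim, and the same holds in $(-\ep,0)$.

Choose such points $-\ep<\la_-<0<\la_+<\ep$.
If $u(0)$ is close enough to $\vp_0$, then $\la_-<\la(0)<\la_+$, and $h,\de$ are so small that \eqref{eq:en} excludes $\la(t)=\la_\pm$.
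For $\la_-<\la<\la_+$, \eqref{eq:en} also gives $\|w\|^2\le C(|h|+|\de|+\ep^2)$.
Hence \eqref{eq:mod} persists, the solution is global by Assumption \ref{a1}, and it stays within $C\ep$ of $\mathcal O$.
\end{proof}

For the rest of this section we add Assumption \ref{a4}.
Choose $k\in X$ such that $\ell=\sigma(\cdot,k)$ satisfies $\ell(e_0)=1$.
By the implicit function theorem there is a $C^1$ function $s(\la)$ with $s(0)=0$ and $\ell(T(s(\la))\vp_\la)=\ell(\vp_0)$.
The curve $T(s(\la))\vp_\la$ is $C^1$ because $e_0(\la)$ is continuous.
Passing to this curve changes neither $d$ nor the validity of the assumptions, since $N_\la$ becomes $T(s(\la))N_\la$.
We may thus suppose that
\[
\ell(e_1(\la))=0\ \text{ for all }\la,\qquad \ell(e_2)=\ell(e_3)=0.
\]
Define $\ell_j^\la=\ell\circ A_\la^jP_\la=(-1)^j\sigma(\cdot,A_\la^jP_\la k)$ for $j=0,1,2$.
Then $\ell_i^0(e_j)=\de_{ij}$ for $0\le j\le3$.
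Since $T'(0)^*\sigma(\cdot,f)=Bf$, Lemma \ref{lem:lip} shows that $\ell_0^\la,\ell_1^\la$ are an admissible pair.
We use it in \eqref{eq:mod} and put
\[
y=P_\la w,\quad z=w-y,\quad p=\vp_\la+y,\quad a=\ell_2^\la(w),\quad
I=S_{\om+\la}(p+z)-S_{\om+\la}(p).
\]
By \eqref{eq:m}, the functionals $\ell_0^0,\ell_1^0,\ell_2^0,B\vp_0$ are independent on $N_0$. By continuity, and since $\lr{B\vp_\la}{z}=\sigma(e_0(\la),z)=0$,
\begin{equation}\label{eq:norm}
\|w\|\le C_0\bigl(|a|+|\lr{B\vp_\la}{w}|+\|z\|\bigr).
\end{equation}
The following lemma is the main step. It says that $I$ controls $z$ and changes slowly.

\begin{Lem}\label{lem:key}
While $|\la|+\|w\|$ is small, $I$ is locally Lipschitz in $t$, and for almost every $t$,
\begin{align}
\ell(e_0(\la))\,\dot\la&=a+O(\|w\|^2),\label{eq:k1}\\
I&\ge c\|z\|^2-C\|w\|^4,\label{eq:k2}\\
|\dot I|&\le C\|w\|^2(\|z\|+\|w\|^2).\label{eq:k3}
\end{align}
\end{Lem}

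\begin{proof}
Write $S,L,P,A$ for $S_{\om+\la},L_\la,P_\la,A_\la$, and $\tilde u=p+z=T(-\theta)u$.
Assumption \ref{a4} gives
\begin{equation}\label{eq:Sp}
S'(p)=Ly+O(\|y\|^2)\quad\text{in }X^*.
\end{equation}
Since $\lr{Ly}{z}=0$, we obtain $I=O(\|w\|^2\|z\|)+\frac12\lr{Lz}{z}+o(1)\|z\|^2$. This proves \eqref{eq:k2}.

\emph{Time derivatives.}
The map $(\theta,t)\mapsto RT(-\theta)u(t)$ is $C^1$ with values in $X^*$, and $\theta,\la$ are locally Lipschitz. So, almost everywhere,
\begin{equation}\label{eq:tu}
\frac d{dt}R\tilde u=S'(\tilde u)-\gamma B\tilde u,\qquad \gamma=\dot\theta-\om-\la .
\end{equation}
The formula for $P_\la$ gives $\|P_\la v\|\le C\|Rv\|_{X^*}$.
With Lemma \ref{lem:lip}, it follows that $y$ and $p$ are locally Lipschitz in $X$, and $Rz$ is locally Lipschitz in $X^*$.
Take difference quotients of the identities $(1-P_\la)y=0$, $\ell_j^\la(y)=0$ and $\sigma(z,P_\la f)=0$, with $f$ fixed.
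For $j=0,1$ and $f\in N_{\la(t)}$ we get
\begin{equation}\label{eq:dq}
\|(1-P)\dot y\|+|\ell_j^\la(\dot y)|\le C|\dot\la|\|y\|,\qquad
\Bigl|\Bigl\langle\frac d{dt}Rz,f\Bigr\rangle\Bigr|\le C|\dot\la|\|z\|\|f\|.
\end{equation}
Put $\xi=P\dot p=\dot\la e_1(\la)+P\dot y$. Testing \eqref{eq:tu} with $f\in N_\la$ yields
\begin{equation}\label{eq:test}
\sigma(\xi,f)=\lr{S'(\tilde u)}{f}-\gamma\lr{B\tilde u}{f}+O(|\dot\la|\|z\|\|f\|).
\end{equation}

\emph{Modulation equations.}
By Assumption \ref{a4}, $\lr{S'(\tilde u)}{f}=\sigma(Ay,f)+O(\|w\|^2\|f\|)$.
Also $\lr{B\tilde u}{f}=\sigma(e_0(\la),f)+O(\|w\|\|f\|)$. As $\sigma$ is nondegenerate on $N_\la$,
\[
\xi+\gamma e_0(\la)=Ay+O\bigl(\|w\|(\|w\|+|\gamma|+|\dot\la|)\bigr).
\]
Apply $\ell_0^\la$ and $\ell_1^\la$, and use \eqref{eq:dq} together with
\[
\ell_0^\la(e_1(\la))=\ell_1^\la(e_0(\la))=0,\qquad \ell_0^\la(Ay)=\ell_1^\la(w)=0,\qquad \ell_1^\la(Ay)=a.
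\]
We find that $\ell(e_0(\la))\gamma$ and $\ell(e_0(\la))\dot\la-a$ are bounded by the same error term.
Since $\ell(e_0(\la))$ is close to $1$ and $w$ is small, we obtain \eqref{eq:k1} and
\begin{equation}\label{eq:ga}
\gamma=O(\|w\|^2),\qquad \dot\la=O(\|w\|),\qquad \xi=Ay+O(\|w\|^2).
\end{equation}

\emph{The derivative of $I$.}
Since $E(\tilde u)$ and $Q(\tilde u)$ are constant, $I$ is locally Lipschitz and
\[
\dot I=-\dot\la\,(Q(\tilde u)-Q(p))-\lr{S'(p)}{(1-P)\dot y}-\lr{S'(p)}{\xi}.
\]
The first term is $O(\|w\|^2\|z\|)$, because $Q(\tilde u)-Q(p)=\lr{By}{z}+Q(z)$.
The second is $O(\|w\|^4)$ by \eqref{eq:Sp} and \eqref{eq:dq}, because $Ly$ annihilates $\ker P$.
For the third, $\lr{L\xi}{z}=0$ and Assumption \ref{a4} give
\[
\lr{S'(\tilde u)-S'(p)}{\xi}=\int_0^1\lr{(E''(p+sz)-E''(\vp_\la))\xi}{z}\,ds=O(\|w\|^2\|z\|).
\]
Now take $f=\xi$ in \eqref{eq:test}. The left side vanishes, so
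\[
\lr{S'(\tilde u)}{\xi}=\gamma\lr{B\tilde u}{\xi}+O(\|w\|^2\|z\|).
\]
Finally $\sigma(e_0(\la),Ay)=-\sigma(Ae_0(\la),y)=0$. Hence \eqref{eq:ga} gives $\lr{B\tilde u}{\xi}=O(\|w\|^2)$ and $\gamma\lr{B\tilde u}{\xi}=O(\|w\|^4)$. This proves \eqref{eq:k3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:u}]
Suppose that (U) holds for $\la>0$. For the other side, reverse the signs of $s$, $a$ and $\la$ below.
Fix a small $\la_1>0$, and let $s>0$ be small in terms of $\la_1$. The constants below depend on neither.
By \eqref{eq:m} we can choose $s'=O(s^2)$ so that
\[
u(0)=\vp_0+se_2+s'e_3
\]
has charge $Q(\vp_0)$. Then $\de=0$ and $h=\frac12ms^2+o(s^2)>0$.
At $t=0$ we have $\la=0$, $z=0$ and $a=s$. By \eqref{eq:Q} and \eqref{eq:norm}, also $a\ge\|w\|/(2C_0)$.

Let $[0,t_1)$ be the maximal interval on which the solution exists, \eqref{eq:mod} holds, and
\begin{equation}\label{eq:boot}
|\la|<\la_1,\qquad \|w\|<\la_1,\qquad a>\|w\|/(3C_0).
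\end{equation}
On this interval $\dot\la\ge c\|w\|$ by \eqref{eq:k1}, so $\la\ge0$. Put $K=h-\eta(\la)\ge h$.
By \eqref{eq:gl}, $\eta'(\la)^2\le o(1)K$, where $o(1)$ is small when $\la_1$ and $s$ are small.
Then \eqref{eq:en}, \eqref{eq:Q} and \eqref{eq:ga} give
\[
cK\le\|w\|^2\le CK,\qquad |\lr{B\vp_\la}{w}|\le o(1)\|w\|,\qquad |\dot K|\le CK .
\]
For a large constant $C_2$, let $\tilde I=I+C_2K^2$. By Lemma \ref{lem:key},
\[
\tilde I\ge c(\|z\|^2+K^2)>0,\qquad \Bigl|\frac d{dt}\tilde I\Bigr|\le CK\tilde I^{1/2},\qquad \tilde I(0)=C_2h^2 .
\]
We integrate, and change variables by means of $\dot\la\ge c\sqrt K$:
\[
\|z(t)\|\le Ch+C\int_0^tK\,dt'
\le C\Bigl(h+\la\sqrt h+\int_0^{\la}\sqrt{-\eta(\mu)}\,d\mu\Bigr).
\]
By (U), the right side is at most $o(1)\sqrt K$.
Therefore \eqref{eq:norm} gives $a\ge\|w\|/(2C_0)\ge c\sqrt h$ on $[0,t_1)$.
Also $\|w\|\le\la_1/2$, since $\eta(\la)=o(\la^2)$.

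As $\dot\la\ge c\sqrt h$, the time $t_1$ is finite. The solution is bounded, so it continues beyond $t_1$.
The last two inequalities in \eqref{eq:boot} remain strict at $t_1$, and hence $\la(t_1)=\la_1$.
By Lemma \ref{lem:mod}, $\dist(u(t_1),\mathcal O)\ge c\la_1$, although $u(0)\to\vp_0$ as $s\to0$.
\end{proof}

\section{Proof of Theorem \ref{thm:o}}\label{sec:opt}

This section uses only \eqref{eq:gl} from the previous two, and we reuse their letters.
We may assume that $\eta$ has compact support.

Let $Z=\bigoplus_{j\ge0}L^2((1,3),\C)$, with the real inner product $\lr{\cdot}{\cdot}$, and let $\Omega$ be multiplication by the variable in $(1,3)$.
Let $X=\C\times\R\times\R\times Z$, with points $(\zeta,x,a,z)$, and identify $X^*$ with $X$.
We write $w=(a,z)$ and $|w|^2=a^2+\|z\|^2$.
A \emph{coupling} is a $C^2$ function $G(x,w)$ with bounded second derivative such that $|G|\le|w|^2/4$, and such that $DG$ and $D^2G$ vanish at $w=0$.
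Given a coupling, define
\begin{gather*}
J(\zeta,x,a,z)=(i\zeta,a,-x,i\Omega z),\qquad T(s)(\zeta,x,w)=(e^{is}\zeta,x,w),\\
E=\tfrac12(\om+x)|\zeta|^2-x+\eta(x)+\tfrac12|w|^2+G(x,w).
\end{gather*}
Then $J$ is skew-symmetric, $J$ and $R=J^{-1}$ are bounded, and $Q=|\zeta|^2/2$.
Assumption \ref{a1} holds, with uniqueness and continuous dependence, because $JE'$ is Lipschitz on bounded sets.
Assumption \ref{a2} holds with
\[
\phi_{\om+\la}=(\sqrt{2-2\eta'(\la)},\la,0,0),\qquad d(\om+\la)=\eta(\la)-\la .
\]
At this point the Hessian of $S_{\om+\la}$ is the direct sum of
$\left(\begin{smallmatrix}0&|\zeta|\\|\zeta|&\eta''(\la)\end{smallmatrix}\right)$ in $(\operatorname{Re}\zeta,x)$, zero in $\operatorname{Im}\zeta$, and the identity in $w$.
So Assumption \ref{a3} holds, and every coupling gives a realization of $\eta$.

With the conserved quantity $\de=Q-1$, the variables $(x,w)$ obey
\begin{equation}\label{eq:red}
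\begin{gathered}
\dot x=\partial_aH,\qquad \dot a=-\partial_xH,\qquad \dot z=i\Omega\nabla_zH,\\
H=\eta(x)+\de x+\tfrac12|w|^2+G(x,w).
\end{gathered}
\end{equation}
If $h$ is the value of $H$, then
\begin{equation}\label{eq:K}
\tfrac14|w|^2\le \tfrac12|w|^2+G=K(x),\qquad K(x):=h-\de x-\eta(x).
\end{equation}
To prove stability it is therefore enough to keep $x(t)$ small when $x(0)$, $w(0)$ and $\de$ are small.
By \eqref{eq:K}, a point where $\eta>0$ cannot be reached when $h$ and $\de$ are small enough.
We describe all constructions for $x>0$. The reflection $(x,a)\mapsto(-x,-a)$ transfers them to $x<0$.

\begin{proof}[Proof of Theorem \ref{thm:o} $\mathrm{(i)}$]
Say $\eta\le0$ on $[0,\ell]$. Take $G=0$, $\de=0$ and $(x,a,z)(0)=(0,s,0)$ with $s>0$.
Then $\dot x=\sqrt{s^2-2\eta(x)}\ge s$ until $x=\ell$.
\end{proof}

For $N\ge2$, let $g_N\in L^2(1,3)$ be the square root of the density of $2+(\xi_1+\dots+\xi_N)/N$, where the $\xi_j$ are independent and uniform on $[-1,1]$.
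Then $\|g_N\|=1$, and
\[
k_N(t):=\lr{e^{it\Omega}g_N}{g_N}=\cos(2t)\Bigl(\frac{\sin(t/N)}{t/N}\Bigr)^N .
\]
From this formula and from $1\le\Omega\le3$,
\begin{equation}\label{eq:kN}
|k_N(t)|\le(N/|t|)^N,\qquad k_N(t)\ge\cos1>\tfrac12\quad\text{for }|t|\le\tfrac13 .
\end{equation}

\subsection{Energies with Lipschitz Hessian}

Where $\eta\le0$, put $v=\sqrt{-2\eta}$.

\begin{Def}
Let $0<\al<\ell$ and $\eta(\al)<0$. A trap in $(0,\ell)$ with entrance $\al$ is a coupling $G$, vanishing for $x$ outside a compact subset of $(\al,\ell)$, with the following property.
There are $x_0\in(0,\al)$ and $\ep>0$ such that every solution of \eqref{eq:red} with
\[
x(0)=\al,\qquad |a(0)-v(\al)|+\|z(0)\|+|\de|<\ep
\]
satisfies $x_0<x(t)<\ell$ for all $t\ge0$.
\end{Def}

Fix a smooth $\chi$ with $0\le\chi\le1$, supported in $(1/4,4)$ and equal to $1$ on $[1/2,2]$.
In this subsection $g_N$ is placed in the first summand of $Z$.

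\begin{Lem}\label{lem:trap}
Let $0<\al<\beta<b<\ell$. Suppose that $\eta\le0$ and $|\eta''|\le16^{-2}$ on $[0,b]$, and that $\eta'(b)=0$.
Let $\rho\in C^4$ be nondecreasing, with $\supp\rho'\subset(\al,\beta)$, $\rho(\al)=0$ and $\rho(\beta)=1$. Suppose that
\[
v(b)\rho<v\ \text{ on }[\al,b),\qquad v(b)\rho'\le1/64 .
\]
Put $r=(v(b)+e^{-N/2})\rho$, and on $[\al,\beta]$ put
\[
a_*=\sqrt{v^2-r^2},\qquad \tau(x)=\int_\al^x\frac{dx'}{a_*(x')},\qquad
F=a_*r'\,(i\Omega)^{-1}e^{i\tau\Omega}g_N .
\]
Then, for all large $N$, the function $G=\chi(|w|^2/v(x)^2)\lr{F(x)}{z}$, extended by zero, is a trap in $(0,\ell)$ with entrance $\al$.
\end{Lem}

\begin{proof}
For large $N$ we have $a_*>0$ on $[\al,\beta]$ and $\|F\|\le v/32$. So $|G|\le v^2/16$, and $G$ is a coupling.
If $h,\de$ are small and $x\in[\al,\beta]$, then $v^2/2<|w|^2<2v^2$ by \eqref{eq:K}.
Along such solutions the factor $\chi$ can be omitted.

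\emph{A reference solution.}
Let $\de=0$ and start at $(\al,v(\al),0)$. Up to the time $t_0=\tau(\beta)$, the solution is
\[
\tau(x(t))=t,\qquad a=a_*(x),\qquad z=r(x)e^{it\Omega}g_N .
\]
Indeed, the equations for $x$ and $z$ are immediate. We have $\lr{F(x)}{z}=0$, so $H=0$ along this curve. Differentiating $H=0$ gives the equation for $a$, since $\dot x\ne0$.

We claim that $a>0$ up to the time $t_0+3N$.
As long as $a>0$ after $t_0$, we have $z=r(b)e^{it\Omega}g_N$ and
\[
U(x):=v(x)^2-v(b)^2=a^2+\Delta,\qquad 0<\Delta:=r(b)^2-v(b)^2\le Ce^{-N/2}.
\]
In particular $x<b$. With $\mu=1/16$, we have $U\ge0$ and $|U''|\le2\mu^2$ on $[\beta,b]$, and $U'(b)=0$.
If $U'(x)<0$, then $s=|U'(x)|/(2\mu^2)\le b-x$, and $0\le U(x+s)\le U(x)-U'(x)^2/(4\mu^2)$.
Thus $U'\ge-2\mu\sqrt U$, and $\frac d{dt}U(x(t))\ge-2\mu U(x(t))$.
For $t\le t_0+3N$ and large $N$ this gives $U(x(t))\ge U(\beta)e^{-3N/8}>2\Delta$, which proves the claim.

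\emph{Nearby solutions.}
Let $m(t)=\lr{z(t)}{e^{it\Omega}g_N}$, and choose $x_0\in(0,\al)$ with $v(x_0)<\frac14e^{-N/2}$.
If $\ep$ is small in terms of $N$, continuous dependence gives $x_0<x<b$ on $[0,t_0+3N]$ and
\[
m(t_0+3N)\ge v(b)+\tfrac34e^{-N/2}.
\]
At all times, $\dot m=(a_*r')(x)\,k_N(t-\tau(x))$ if $x\in[\al,\beta]$, and $\dot m=0$ otherwise.
Since $\tau\le t_0$, \eqref{eq:kN} gives
\[
\int_{t\ge t_0+3N}|\dot m|\,dt\le C\int_{3N}^\infty(N/s)^Nds\le C3^{-N},
\]
with $C$ independent of $N$. So $\|z(t)\|\ge m(t)\ge v(b)+\frac12e^{-N/2}$ for $t\ge t_0+3N$.
At $x=x_0$ or $x=b$, however, \eqref{eq:K} would give $\|z\|^2\le v(x)^2+O(\ep)$.
Hence neither point is ever reached.
\end{proof}

\begin{Lem}\label{lem:traps}
Suppose that $\eta\le0$ on a right neighborhood of $0$, and that $\mathrm{(U)}$ fails on this side.
There is $C$ such that, for every small $\ell>0$, there is a trap $G\in C^3$ in $(0,\ell)$ with
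\begin{equation}\label{eq:C3}
\|D^kG(x,w)\|\le C|x|^{3-k},\qquad 0\le k\le3 .
\end{equation}
\end{Lem}

\begin{proof}
Let $W(x)=\int_0^xv$. Since (U) fails, $W(x)>0$ for small $x>0$, and $\liminf_{x\downarrow0}v/W<M$ for some finite $M$.

\emph{Case 1: the zeros of $v$ accumulate at $0$.}
Take a component $(b',b)$ of $\{v>0\}$ with $0<b'<b<\ell$. Then $v(b)=\eta'(b)=0$.
Lemma \ref{lem:trap} applies with any $b'<\al<\beta<b$ and any smooth $\rho$ of the required shape.
The $C^3$ norm of $G$ tends to $0$ as $N\to\infty$, which gives \eqref{eq:C3}.

\emph{Case 2: $v>0$ for small $x>0$.}
Since $v/W=(\log W)'$ is not integrable at $0$, there is $x_2\in(0,\ell)$ with $v(x_2)\ge2MW(x_2)$.
Choose $x_1\in(0,x_2)$ with $v(x_1)<MW_1$, where $W_1=W(x_1)$.
Fix a smooth $\psi$ with $0\le\psi\le1$, $\psi=0$ on $(-\infty,4]$ and $\psi=1$ on $[8,\infty)$. Put
\[
p=v\,\psi\Bigl(\frac{v}{MW_1}\Bigr)\ \text{ on }[0,x_1],\qquad p=0\ \text{ elsewhere},\qquad q(x)=\int_0^xp .
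\]
The function $p$ vanishes near $0$ and near $x_1$, so it is $C^3$.
We have $q\le W_1$ and $q(x_1)\ge W_1-8MW_1\ell\ge W_1/2$.

Choose $\al>0$ with $p=0$ on $[0,2\al]$.
Let $\kappa$ be the minimum of $v/q\in(0,\infty]$ on $[\al,x_2]$, and let $b$ be the first point where it is attained.
Evaluation at $x_1$ gives $\kappa<2M$. Since $v/q\ge2M$ at both endpoints, $\al<b<x_2$.
Further $v(b)=\kappa q(b)<2MW_1$, so $p$ vanishes near $b$.
Thus $b$ is a local minimum point of $v$, and $\eta'(b)=0$.
Take $\beta<b$ close to $b$, and $\rho=q/q(b)$ on $[0,b]$, continued by $1$.
Then $v(b)\rho=\kappa q<v$ on $[\al,b)$, and $v(b)\rho'\le2Mv$ is small. So Lemma \ref{lem:trap} applies.

It remains to prove \eqref{eq:C3}. For large $N$ we have $r=\kappa_Nq$ on $[\al,\beta]$ with $\kappa_N<2M$.
On $\supp r'$ we have $v\ge4MW_1$, and hence $r\le v/2$.
Write $f\in\Sigma^j$ if $|f^{(k)}|\le Cv^{j-k}$ on $\supp r'$ for $0\le k\le3$, with $C$ independent of $\ell$ and $N$.
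By \eqref{eq:gl}, $v'$ is bounded. The identities
\[
vv''=-\eta''-v'^2,\qquad vv'''=-\eta'''-3v'v''
\]
then give $v\in\Sigma^1$. The chain rule yields successively
\[
p\in\Sigma^1,\quad r\in\Sigma^1,\quad a_*\in\Sigma^1,\quad \tau'\in\Sigma^{-1},\quad e^{i\tau\Omega}g_N\in\Sigma^0,\quad F\in\Sigma^2 .
\]
Here we used $r'=\kappa_Np$, $a_*\ge v/2$ and $1\le\Omega\le3$.
On the support of $G$ we have $v/2\le|w|\le2v$. Therefore $\|D^kG\|\le Cv^{3-k}\le C|x|^{3-k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:o} $\mathrm{(ii)}$]
On each side of $0$, either $\eta$ takes positive values arbitrarily near $0$, or Lemma \ref{lem:traps} applies.
We choose $\ell_n\downarrow0$ and points $-\ell_n<\al_n^-<0<\al_n^+<\ell_n$ inductively.
On a side of the first kind, take $\al_n^\pm$ with $\eta(\al_n^\pm)>0$ and put $G_n^\pm=0$.
On a side of the second kind, take a trap $G_n^\pm$ between $0$ and $\pm\ell_n$, with entrance $\al_n^\pm$ and constants $x_{0,n}^\pm$, $\ep_n^\pm$.
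Then choose $\ell_{n+1}$ smaller than $\ell_n/2$, $|\al_n^\pm|$ and $|x_{0,n}^\pm|$, and small enough for the requirement below.

The $G_n^\pm$ have disjoint supports in $x$, which accumulate only at $0$.
By \eqref{eq:C3}, their sum $G$ is a coupling with Lipschitz second derivative.

Fix $n$, and let $o(1)$ refer to $(x(0),w(0),\de)\to0$.
Suppose that $x$ leaves $(\al_n^-,\al_n^+)$ for the first time at $t_1$, say through $\al_n^+$.
By \eqref{eq:K}, this side is of the second kind.
Before $t_1$, the norm $\|z\|$ can change only while $|x|\le\ell_{n+1}$. So \eqref{eq:K} gives
\[
\|z(t_1)\|^2\le4\sup_{|x|\le\ell_{n+1}}|\eta|+o(1),\qquad
a(t_1)^2=v(\al_n^+)^2-\|z(t_1)\|^2+o(1),
\]
and $a(t_1)=\dot x(t_1)\ge0$.
We require $\ell_{n+1}$ to be so small that these relations imply $|a(t_1)-v(\al_n^+)|+\|z(t_1)\|\le\ep_n^+/2+o(1)$, and likewise on the left.
Since $G=G_n^+$ for $x_{0,n}^+<x<\ell_n$, the solution then stays in this interval after $t_1$.
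In every case $|x(t)|<\ell_n$ for all $t\ge0$. This proves stability.
\end{proof}

\begin{Rem}
If $\eta$ is smooth and Case 1 occurs on both sides, we can make $\|G_n^\pm\|_{C^n}\le2^{-n}$, so that $E\in C^\infty$.
Thus for $\eta=-e^{-2/|\la|}\sin^2(1/\la)$ both behaviors occur even with smooth energies.
We do not claim that $\mathrm{(U)}$ is the optimal condition within the class $C^\infty$.
\end{Rem}

\subsection{Energies of class $C^2$}

We now build a wall which cannot be crossed, whatever the state of $z$. It consists of many identical cells, each with its own component of $z$.

\begin{Lem}\label{lem:wall}
For each small $\ep>0$ there are $\La=\La(\ep)\ge1$ and a smooth function $\widehat G_\ep$, supported in $\{0<x<\La,\ 1/3\le|w|\le4\}$, with the following properties.
First, $\|\widehat G_\ep\|_{C^2}\le C\ep$ with an absolute constant $C$.
Second, if $K\in C^2$ satisfies $1/3\le K\le3$ and $|K'|\le\La^{-2}$ on $[0,\La]$, then no solution with Hamiltonian $\frac12|w|^2+\widehat G_\ep-K(x)$ and energy zero passes from $x=0$ to $x=\La$.
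\end{Lem}

\begin{proof}
Take $D\in C_c^\infty(0,2)$ with $D(1)=\ep$ and $\|D\|_{C^2}\le C\ep$.
Take $0\le f\in C_c^\infty(2,2+\sqrt\ep/3)$ with $\int f=1$.
Choose successively $\kappa>0$, $\La_0\ge3$, an integer $M$ and $\La$ such that
\begin{gather*}
\kappa\|f\|_{C^2}\le\ep,\qquad 3\kappa\|f'\|_{L^1}\le\frac\ep8,\qquad
\|f\|_{L^\infty}\int_{(\La_0-2)/3}^\infty|k_2|\,dt\le\frac1{18},\\
M\ge3000/\kappa^2,\qquad \La\ge\max(M\La_0,8/\ep).
\end{gather*}
Fix $\chi_1\in C_c^\infty(1/9,16)$ equal to $1$ on $[1/4,9]$, and put
\[
\widehat G_\ep=\chi_1(|w|^2)\sum_{j=0}^{M-1}\Bigl(D(x-j\La_0)+\kappa f(x-j\La_0)\lr{(i\Omega)^{-1}g_2}{z_j}\Bigr).
\]
The terms have disjoint supports in $x$, so the $C^2$ bound holds.

Suppose that a solution has $x(0)=0$, $x(t_*)=\La$, and $0\le x\le\La$ in between.
Along it $1/4<|w|^2<9$, so $\chi_1$ can be omitted. In particular
\[
\dot x=a,\qquad |a|<3,\qquad \dot z_j=i\Omega z_j+\kappa f(x-j\La_0)g_2 .
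\]
Let $t_j$ be the first time when $x=j\La_0+2$. Then $\|z_j(t_j)\|=\|z_j(0)\|$.
While $j\La_0+1\le x\le j\La_0+2$, the quantity $a^2/2+D(x-j\La_0)-K$ is conserved.
Since $K$ varies by at most $\ep/8$ on $[0,\La]$, we get $a(t_j)^2/2\ge7\ep/8$, and $a(t_j)>0$.
In the rest of the cell, as long as $a>0$, we have $|\frac d{dx}(a^2/2)|\le|K'|+3\kappa|f'(x-j\La_0)|$.
Hence $a\ge\sqrt\ep$ until $x=(j+1)\La_0$.

The solution therefore crosses the support of $f(\cdot-j\La_0)$ before the time $t_j+1/3$, and it cannot return there before $t_j+(\La_0-2)/3$.
The function $m(t)=\lr{z_j(t)}{e^{i(t-t_j)\Omega}g_2}$ satisfies $\dot m=\kappa f(x-j\La_0)k_2(t-t_j)$.
By \eqref{eq:kN} it gains at least $\kappa/6$ during the first crossing, and it changes by at most $\kappa/18$ afterwards. So
\[
\|z_j(0)\|+\|z_j(t_*)\|\ge\kappa/9,\qquad 0\le j<M.
\]
Summing the squares gives $M\kappa^2/162\le\|z(0)\|^2+\|z(t_*)\|^2\le18$, contrary to the choice of $M$.
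\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:o} $\mathrm{(iii)}$]
The wall with position $y$, scale $\varrho$ and parameter $\ep$ is the function $\varrho^2\widehat G_\ep((x-y)/\varrho,w/\varrho)$.
Its derivatives of order $k\le2$ are bounded by $C\ep|w|^{2-k}$.
By scaling, a solution of \eqref{eq:red} cannot cross it from left to right if the function $K$ in \eqref{eq:K} satisfies
\begin{equation}\label{eq:stop}
\varrho^2/3\le K\le3\varrho^2,\qquad |K'|\le\varrho\La(\ep)^{-2}\qquad\text{on }[y,y+\varrho\La(\ep)].
\end{equation}
If $\eta$ takes positive values arbitrarily near $0$ on the right, no wall is needed on this side. Otherwise $\eta\le0$ there, and we distinguish two cases.

\emph{Case 1: $\eta(y_n)<0$ for a sequence $y_n\downarrow0$.}
Put $\varrho_n=\sqrt{-\eta(y_n)}=o(y_n)$. By \eqref{eq:gl} and $\eta''(0)=0$, the functions $s\mapsto-\eta(y_n+\varrho_ns)/\varrho_n^2$ tend to $1$ in $C^1_{\rm loc}(\R)$.
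Fix small $\ep_n\downarrow0$. After passing to a subsequence of $(y_n)$, the walls $(y_n,\varrho_n,\ep_n)$ occupy disjoint intervals tending to $0$, and \eqref{eq:stop} holds strictly for $K=-\eta$.
So the $n$-th wall stops every solution with sufficiently small $h$ and $\de$.

\emph{Case 2: $\eta=0$ on a right neighborhood of $0$.}
Choose $\ep_j\to0$ so slowly that $\La(\ep_j)\le2^{j/4}$ for large $j$. Let $x_n=4^{-n}$.
For all large $n$ and all $j\ge4n+8$, place a wall with position $x_n+2^{-j/2}$, scale $\varrho_j=2^{-j}$ and parameter $\ep_j$.
Its length is at most $2^{-3j/4}$, so these walls occupy disjoint subintervals of $(x_n,2x_n)$.

Fix $n$, and suppose that a solution with $|x(0)|<x_n/2$ reaches $2x_n$.
Then $K=h-\de x\ge0$ on $[x_n/2,2x_n]$, whence $|\de|\le2K(x_n)/x_n$.
We have $K(x_n)>0$, for otherwise $\de=0$ and the solution would pass through the equilibrium $(x,w)=(x_n,0)$.
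Choose $j$ with $\varrho_j^2/2\le K(x_n)<2\varrho_j^2$.
Then $|K'|\le4\varrho_j^2/x_n$, and $j\to\infty$ as $h,\de\to0$.
So \eqref{eq:stop} holds for the wall $(n,j)$ when $h,\de$ are small, and the solution cannot reach $2x_n$.

Do the same on the left, and let $G$ be the sum of all walls.
Only finitely many walls have a scale above any given positive number, so the sum is locally finite on $\{w\ne0\}$.
The parameters $\ep$ tend to $0$ with the scales. Hence $\|D^kG\|=o(|w|^{2-k})$ as $w\to0$ for $k\le2$, uniformly in $x$.
Thus $G$ is a coupling, and we have shown that it keeps $x(t)$ small.
\end{proof}

\section{Examples}\label{sec:e}

Let $f(u)=\sum_{j=1}^{l}a_j|u|^{p_j-1}u$, where $a_j\in\R$, $1<p_1<\dots<p_l$, and $p_l<1+4/(n-2)$ if $n\ge3$.
We consider radial solutions on $\R^n$ of
\begin{align}
u_{tt}-\Delta u+u&=f(u),\label{eq:kg}\\
iu_t+\Delta u+f(u)&=0.\label{eq:nls}
\end{align}
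For \eqref{eq:kg} take $X=H^1_r\times L^2_r$ and $R(u,v)=(-v,u)$. For \eqref{eq:nls} take $X=H^1_r$ and $R=i$.
In both cases $T(s)=e^{is}$, the usual energy is $C^2$, and Assumption \ref{a1} is classical \cite{GV,Ca}.
The profile of a standing wave $e^{i\om t}\psi_\om$ solves
\[
-\Delta\psi_\om+\nu^2\psi_\om=f(\psi_\om),
\]
where $\nu^2=1-\om^2$ for \eqref{eq:kg} and $\nu^2=\om$ for \eqref{eq:nls}.
The next lemma includes $p_1<2$, where $E''$ is not Lipschitz.

\begin{Lem}\label{lem:ver}
Let $\nu>0$. If a branch of positive profiles satisfies Assumptions \ref{a2}, \ref{a3} and $d''(\om)=0$, then it satisfies Assumption \ref{a4}.
\end{Lem}

\begin{proof}
Powers $p\ge2$ contribute a locally Lipschitz term to $E''$, by the H\"older and Sobolev inequalities.
For $1<p<2$ and $f_p(u)=|u|^{p-1}u$, we have
\[
|Df_p(\psi+w)-Df_p(\psi)|\le C\psi^{p-2}|w|,\qquad \psi>0,\ w\in\C.
\]
This is clear for $\psi=1$, and follows in general by homogeneity.
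So it suffices to bound $\psi_{\om+\la}^{p-2}|F|$ uniformly, where $F:\R^n\to\C^4$ collects the $u$-components of a continuous basis of $N_\la$.

Fix a small $\ep>0$ and use the basis $\ep^jP_\la e_j$, $0\le j\le3$.
For small $\la$, the matrix of $A_\la$ in this basis is $O(\ep)$.
From $L_\la P_\la=RA_\la$ we get the pointwise bound
\[
|(-\Delta+\nu^2)F|\le C(\psi_{\om+\la}^{p_1-1}+\ep)|F|,
\]
with $C$ independent of $\ep$.
For \eqref{eq:kg}, one first uses the second row of the system, which shows that the $v$-components equal $i(\om+\la)F+O(\ep|F|)$.

By elliptic regularity, $\psi_{\om+\la}$ is continuous in $\la$ with values in $C_0(\R^n)$, and $F$ is bounded in $C_0(\R^n)$.
Outside a ball independent of $\la$ we therefore have $\Delta\psi_{\om+\la}\le(\nu^2+C\ep)\psi_{\om+\la}$ and, by Kato's inequality, $\Delta|F|\ge(\nu^2-C\ep)|F|$.
The maximum principle gives
\[
|F(x)|\le C_\ep e^{-(\nu-C\ep)|x|},\qquad \psi_{\om+\la}(x)\ge c_\ep e^{-(\nu+C\ep)|x|}.
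\]
Since $2-p<1$, the required bound follows for small $\ep$.
\end{proof}

\subsection{The nonlinear Klein--Gordon equation}

Let $f(u)=|u|^{p-1}u$ with $1<p<1+4/n$. The ground states satisfy Assumptions \ref{a2} and \ref{a3}, $d$ is analytic, and $d''$ changes sign at $\om^2=(p-1)/(4-(n-1)(p-1))$; see \cite[Section 5.1]{Ma}.
By Lemma \ref{lem:ver} and Corollary \ref{cor}, the critical standing wave is unstable.
This fact is due to Ohta and Todorova \cite{OT} for $n\ge2$, and was completed for $n=1$ by Wu \cite{Wu}, in both cases through virial identities.
Here it follows from the abstract theory for the whole range of $p$.

\subsection{The nonlinear Schr\"odinger equation}

Let $n=1$, and write $f(u)=(sU(s))'|_{s=|u|^2}\,u$ with $U(0)=0$.
A positive even profile with $\om>0$ satisfies $(\psi_\om')^2=\psi_\om^2(\om-U(\psi_\om^2))$.
It exists exactly when $U(s)=\om$ has a first positive root $s_\om$ and $U'(s_\om)>0$.
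Since $\psi_\om>0$ and $\psi_\om'$ is odd with a single zero, Sturm's theory gives Assumption \ref{a3} on even functions. The implicit function theorem then gives Assumption \ref{a2}.
The substitution $s=\psi_\om^2$ gives the classical formula (cf.\ \cite{IK})
\begin{equation}\label{eq:mass}
2d'(\om)=\|\psi_\om\|_{L^2}^2=\int_0^{s_\om}\frac{ds}{\sqrt{\om-U(s)}} .
\end{equation}

\begin{Cor}
Let $n=1$, and let $f$ be any finite sum of powers as above. A standing wave with $\om>0$ and positive even profile is stable in $H^1_r(\R)$ if and only if $\|\psi_\om\|_{L^2}$ is strictly increasing in a neighborhood of $\om$.
\end{Cor}

\begin{proof}
The root $s_\om$ is analytic in $\om$. The quotient $(U(s_\om)-U(ts_\om))/(1-t)$ is continuous and positive for $t\in[0,1]$, and analytic in $\om$ uniformly in $t$.
Putting $s=ts_\om$ in \eqref{eq:mass}, we see that $d$ is analytic.
Apply \cite{GSS} if $d''(\om)\ne0$, and Corollary \ref{cor} with Lemma \ref{lem:ver} otherwise.
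\end{proof}

For two powers, the classification of the frequencies is carried out in \cite{KLT}.
Our last result shows that the convexity criterion fails without analyticity, already for a local equation.

\begin{Cor}
There is a smooth gauge invariant $f$ for which \eqref{eq:nls} on $\R$ has standing waves for all $\om>0$, the one with $\om=1$ is stable in $H^1_r(\R)$, and $d$ is not convex on any one-sided neighborhood of $1$.
\end{Cor}

\begin{proof}
Let $\eta_0(\la)=e^{-1/\la^2}\sin(1/\la)$, and take $g\in C_c^\infty(0,\infty)$ with $g(1+\la)=2\eta_0'(\la)$ near $\la=0$. Put
\[
s(y)=2\sqrt y+\frac\ep\pi\int_0^y\frac{g(t)\,dt}{\sqrt{y-t}},\qquad\text{so that}\qquad
s'(y)=\frac1{\sqrt y}+\frac\ep\pi\int_0^y\frac{g'(t)\,dt}{\sqrt{y-t}} .
\]
The last integral is $O(y^{-1/2})$ on $(0,\infty)$. For small $\ep>0$ we thus have $s'(y)\ge1/(2\sqrt y)$.
Let $U$ be the inverse function of $s$. It is smooth on $[0,\infty)$, since $U(s)=s^2/4$ near $0$.
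The corresponding $f$ is smooth, so the equation is locally well posed in $H^1(\R)$.
By \eqref{eq:mass} and Abel's identity $\int_t^\om((\om-y)(y-t))^{-1/2}dy=\pi$,
\[
2d'(\om)=\int_0^\om\frac{s'(y)\,dy}{\sqrt{\om-y}}=\pi+\ep g(\om).
\]
At $\om=1$ we get $\eta=\ep\eta_0$ near $0$. This function satisfies (S) and is convex on neither side, so Theorem \ref{thm:s} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BD} L.~Bruneau and S.~De Bi\`evre, \emph{A Hamiltonian model for linear friction in a homogeneous medium}, Comm. Math. Phys. \textbf{229} (2002), 511--542.

\bibitem{Ca} T.~Cazenave, \emph{Semilinear Schr\"odinger equations}, Courant Lecture Notes in Mathematics, vol.~10, Amer. Math. Soc., 2003.

\bibitem{CP} A.~Comech and D.~Pelinovsky, \emph{Purely nonlinear instability of standing waves with minimal energy}, Comm. Pure Appl. Math. \textbf{56} (2003), 1565--1607.

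\bibitem{Fu} N.~Fukaya, \emph{Instability of solitary waves for a generalized derivative nonlinear Schr\"odinger equation in a borderline case}, arXiv:1604.07945.

\bibitem{GV} J.~Ginibre and G.~Velo, \emph{The global Cauchy problem for the nonlinear Klein--Gordon equation}, Math. Z. \textbf{189} (1985), 487--505.

\bibitem{Gl} G.~Glaeser, \emph{Racine carr\'ee d'une fonction diff\'erentiable}, Ann. Inst. Fourier \textbf{13} (1963), 203--210.

\bibitem{GSS} M.~Grillakis, J.~Shatah and W.~Strauss, \emph{Stability theory of solitary waves in the presence of symmetry. I}, J. Funct. Anal. \textbf{74} (1987), 160--197.

\bibitem{IK} I.~D. Iliev and K.~P. Kirchev, \emph{Stability and instability of solitary waves for one-dimensional singular Schr\"odinger equations}, Differential Integral Equations \textbf{6} (1993), 685--703.

\bibitem{JW} R.~Jia and Y.~Wu, \emph{Instability of the solitary waves for the generalized Benjamin--Bona--Mahony equation}, arXiv:2309.00791.

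\bibitem{KLT} P.~Kfoury, S.~Le Coz and T.-P. Tsai, \emph{Analysis of stability and instability for standing waves of the double power one dimensional nonlinear Schr\"odinger equation}, arXiv:2112.06529.

\bibitem{LOWX} B.~Li, M.~Ohta, Y.~Wu and J.~Xue, \emph{Instability of the solitary waves for the generalized Boussinesq equations}, SIAM J. Math. Anal. \textbf{52} (2020), 3192--3221.

\bibitem{Ma} M.~Maeda, \emph{Stability of bound states of Hamiltonian PDEs in the degenerate cases}, arXiv:1107.3629 (2011); published version in J. Funct. Anal. \textbf{263} (2012), 511--528.

\bibitem{Oh} M.~Ohta, \emph{Instability of bound states for abstract nonlinear Schr\"odinger equations}, J. Funct. Anal. \textbf{261} (2011), 90--110.

\bibitem{OT} M.~Ohta and G.~Todorova, \emph{Strong instability of standing waves for the nonlinear Klein--Gordon equation and the Klein--Gordon--Zakharov system}, SIAM J. Math. Anal. \textbf{38} (2007), 1912--1931.

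\bibitem{Wi} A.~Wintner, \emph{The analytical foundations of celestial mechanics}, Princeton University Press, 1941.

\bibitem{Wu} Y.~Wu, \emph{Instability of the standing waves for the nonlinear Klein--Gordon equations in one dimension}, arXiv:1705.04216.

\end{thebibliography}

\end{document}
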